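# Hyperbolic 3-manifolds virtually embed into products of three curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every closed hyperbolic 3-manifold has a finite cover which embeds in a product of three graphs. The same holds for every closed orientable 3-manifold with a prime summand modelled on $\mathbb H^3$, $\mathbb H^2\times\mathbb R$ or $\mathbb E^3$. Koyama, Krasinkiewicz and Spież showed that a closed orientable 3-manifold lying in a product of three curves maps to the 3-torus with non-zero degree, and asked for a characterization of the 3-manifolds which embed. For geometric manifolds and their connected sums, we show that their necessary condition becomes sufficient once finite covers are allowed.

**Contents**

1. Introduction
2. Embeddings with holes
3. Conduits
4. From a conduit to an embedding
5. Ordinary covers of 3-manifolds

## 1. Introduction

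All maps are continuous. A *curve* is a 1-dimensional metric continuum. A *graph* is a connected 1-dimensional simplicial complex, finite unless it arises as an infinite covering. Manifolds of dimension at most 3 carry their PL structures. Following [KKS1], an $n$-dimensional compactum is *ordinary* if it embeds in a product of $n$ curves. A closed manifold is *virtually ordinary* if it has an ordinary finite cover.

By a theorem of Nagata [Na], $n+1$ one-dimensional factors suffice for any $n$-dimensional space. Borsuk [Bo] found that $n$ factors do not suffice for the sphere $\mathbb S^n$, $n\ge2$. The remaining closed surfaces were settled in [Ku] and [Ca].

**Theorem 1.1 (Borsuk, Kuperberg, Cauty).** *A closed surface is ordinary if and only if it is neither $\mathbb S^2$ nor a non-orientable surface of genus at most 5.*

In higher dimensions there is the following obstruction [KKS1, Corollary 2A.5]; see also [KKS2].

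**Theorem 1.2 (Koyama, Krasinkiewicz, Spież).** *An ordinary closed orientable $n$-manifold admits a map of non-zero degree to the torus $\mathbb T^n$. In particular, its first Betti number is at least $n$.*

Problem 5D.3 of [KKS1] asks which closed 3-manifolds are ordinary, and whether they must be products. Compact connected PL manifolds with non-empty boundary are always ordinary, by Gillman, Matveev and Rolfsen [GMR]. Melikhov and Zając [MZ] extended this to $n$-polyhedra which collapse to dimension $n-1$. Neither result applies to closed manifolds. Right-angled reflection groups give embeddings in products of trees [DJ], but concern very special manifolds.

<p align="center">* * *</p>

Our main result is the following.

**Theorem 1.3** (cf. Theorem 5A.1). *Every closed hyperbolic 3-manifold has a finite cover which embeds in a product of three graphs.*

Two factors are too few for reasons of dimension. By Theorem 1.2, the passage to a cover cannot be omitted. We also obtain a converse to Theorem 1.2, which solves Problem 5D.3 up to finite covers for connected sums of geometric manifolds.

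**Theorem 1.4** (cf. Theorem 5A.2). *Let $M$ be a closed orientable 3-manifold whose prime summands are geometric. The following are equivalent:*

(a) *$M$ is virtually ordinary;*

(b) *some finite cover of $M$ maps to $\mathbb T^3$ with non-zero degree;*

(c) *some prime summand of $M$ is modelled on $\mathbb H^3$, $\mathbb H^2\times\mathbb R$ or $\mathbb E^3$.*

We do not settle the problem without covers, or the case of non-geometric prime manifolds.

The proof has three parts. First, any map of a 3-manifold into a product of three graphs can be made an embedding outside finitely many balls, which leave *holes*. Second, a hyperbolic manifold virtually contains a *conduit*, a submanifold along which holes can be closed without changing the manifold. Each hole uses up some length of conduit, and simply passing to a cover multiplies supply and demand equally. The third part breaks this proportion: in a suitable cover of degree $n^3$, only $O(n^2)$ holes are needed.

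Connected sums along a box go back to Kuperberg and Cauty. The use of coloured triangulations is taken from [MZ]. Fillings by cross-polytopes appear in [IKN] and [CV]. The operation which closes holes is modelled on Stallings' folds [St]. Hyperbolic geometry enters only in Section 3B, through theorems of Agol, Haglund–Wise, Kahn–Markovic and Liu–Sun.

## 2. Embeddings with holes

Section 2A produces embeddings with holes. Section 2B shows how to join the holes by a tunnel of a fixed combinatorial pattern.

### 2A. *Deforming a map to an embedding with holes*

Let $P=P_1\times\dots\times P_n$ be a product of graphs, $n\in\{2,3\}$, with its cubical structure and projections $p_i$. We subdivide graphs freely, and call a subset *rectilinear* if it is a subcomplex after subdivision. A *box* is a product of $n$ arcs, its *sides*. When the graphs are enlarged, the points outside the old product are called *new*.

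A *hole* of a rectilinear $n$-manifold $X$ is a box $B$ such that $\partial B$ is a component of $\partial X$ and $X$ coincides with $B$ near $\partial B$. Thus $X$ lies on the *inner* side of $\partial B$.

An *embedding with holes* of an $n$-manifold $R$ is a map $R\to P$ together with a locally finite family of disjoint balls in $\operatorname{int}R$. The map must embed the complement of their interiors onto a rectilinear manifold $X$, its *body*, and take each ball homeomorphically onto a hole of $X$.

**Theorem 2A.1.** *Let $R$ be a compact $n$-manifold, and let $f:R\to P$ embed $\partial R$ onto a subcomplex. After trees are attached to the graphs, $f$ is homotopic rel $\partial R$ to an embedding with holes whose body consists of $f(\partial R)$ and new points.*

The proof needs two lemmas. A map is *cubical* if, for some cubulation of its domain, it takes each cube isomorphically onto a cell.

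**Lemma 2A.2.** *After a pendant edge is attached at every vertex of every $P_i$, the map $f$ is homotopic rel $\partial R$ to a cubical map.*

*Proof.* Put $f$ in general position with respect to the midpoints of edges. Call their preimages under $p_if$ the *$i$-walls*. For a cell $\sigma=\prod\sigma_i$, let $\sigma^*$ be its dual: the $i$th factor of $\sigma^*$ is the midpoint of the edge $\sigma_i$, or the union of the half-edges at the vertex $\sigma_i$.

The set $R_\sigma=f^{-1}(\sigma^*)$ is a manifold with corners of dimension $n-\dim\sigma$. If non-empty, $c_\sigma=R_\sigma\cap\partial R$ is the cell of $\partial R$ dual to $\sigma$.

The space $\widehat R=\bigcup\sigma\times R_\sigma$ is $R$ with all walls thickened. Its boundary $\bigcup\sigma\times c_\sigma$ projects onto $f(\partial R)$ with PL cells as fibres. Attaching the mapping cylinder of this projection therefore just adds a collar [Co]. So we may identify $R$ with
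$$R^+=\bigcup_\sigma\sigma\times\bigl(R_\sigma\cup\operatorname{cone}(c_\sigma)\bigr),$$
and the projection $R^+\to P$ is homotopic to $f$ rel boundary.

Triangulate $R$ with the walls as subcomplexes. We retriangulate so that the vertices are properly coloured by $0,\dots,n$, with colour $i$ absent from the $i$-walls and colour $0$ absent from $\partial R$. By general position, each $d$-simplex is allowed at least $d+1$ colours. We can thus proceed over skeleta by the Fisk–Izmestiev–Witte lemma: with at least $d+1$ colours, a properly coloured triangulation of the boundary of a $d$-cell extends to the cell [MZ, §1.1], [IKN, §3].

Let $y_j$ be the barycentric coordinate of colour $j$, and put
$$t_i=\frac{y_i}{y_0+\max(y_1,\dots,y_n)},\qquad i=1,\dots,n.$$
Extend these functions radially over the cones, with value $0$ at the apices. They turn each top simplex of $R_\sigma$, and the cone over each top simplex of $c_\sigma$, into a unit cube in the directions transverse to $\sigma$.

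Send $(s,x)\in R^+$ to the point whose $i$th coordinate is $s_i$ if $t_i(x)=0$, and otherwise lies at distance $t_i(x)$ along the pendant edge at $s_i$. In the latter case $x$ is on no $i$-wall, so $s_i$ is a vertex. This map is cubical, and retracting the pendant edges gives the required homotopy. ∎

**Lemma 2A.3.** *Let $L$ be a simplicial $(k-1)$-sphere, $k\le3$, properly coloured with $k$ colours. Then $L$ bounds a ball divided into $k$-cells with the following properties. Its $(k-1)$-skeleton $K$ is a properly coloured simplicial complex containing $L$ as a full subcomplex. Each $k$-cell is bounded by the join of $k$ pairs of vertices, one pair of each colour.*

*Proof.* For $k\le1$ use one cell. For $k=2$, add a vertex of the first colour and join it to all vertices of the second colour.

For $k=3$, fill the link of each vertex $a$ of the first colour by a disc $K_a$ as in the case $k=2$. Add one more vertex $o$ of the first colour. The cells are the suspensions, with poles $a$ and $o$, of the quadrilaterals of the discs $K_a$. ∎

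**Proof of Theorem 2A.1.** We may assume that $f$ is cubical. Initially call all open cells in $\operatorname{int}R$ *bad*. We eliminate the bad cells one at a time, keeping the following condition: the union of the other open cells not in $\partial R$ is mapped injectively to new points.

Let $\sigma$ be a bad cell of maximal dimension, and $L$ its link. The cells properly containing $\sigma$ are not bad. Hence $L$ embeds in the link of $f(\sigma)$, and the closed star of $\sigma$ is an embedded ball. The vertices of $L$ correspond to edges of the graphs, and are coloured by direction.

Take $K\supset L$ from Lemma 2A.3. Represent each added vertex of colour $i$ by a new pendant edge at the vertex $p_if(\sigma)$. For a subcomplex $K'\subset K$, consider the cubes spanned by $f(\sigma)$ and the simplices of $K'$. Let $[K']$ be the union of their faces which do not contain $f(\sigma)$. There is a natural homeomorphism $[K']\approx\partial\sigma*K'$.

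Thus $[L]$ is the boundary of the star, and $[K]$ is the $(n-1)$-skeleton of another cell decomposition of the same ball. Each $n$-cell of this decomposition has as its boundary the boundary of a box $B^-$. Since $L$ is full in $K$, the set $[K]\setminus[L]$ is new.

For each $B^-$, prolong every side at both ends by fresh pendant arcs of two edges, obtaining a box $B$. Map the corresponding $n$-cell first outwards across the shell $B\setminus\operatorname{int}B^-$, and then back onto $B$, which becomes a hole.

The cells added to the body are new and have distinct images, and $\sigma$ has disappeared. The outer layer of a shell meets no bad cell, so it is never altered again. Each change takes place in a ball and $P$ is aspherical, so the homotopy class is preserved. The process ends when no bad cells remain. ∎

### 2B. *Chains and tunnels*

From now on products have three factors, and directions are read modulo 3. A *chain* is a sequence of boxes $\dots,B_{j-1},C_j,B_j,\dots$ with oriented sides, satisfying two conditions.

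(i) In direction $j$, the initial face of $C_j$ lies in the interior of the terminal face of $B_{j-1}$, and the terminal face of $C_j$ lies in the interior of the initial face of $B_j$. The other two sides of $C_j$ are oriented as in $B_{j-1}$ and $B_j$.

(ii) In direction $j+2$, called the *axis* of $B_j$, the sides of $C_j$ and $C_{j+1}$ are disjoint, and that of $C_{j+1}$ comes first.

The two faces of $C_j$ named in (i) are *junctions*. We allow $C_j$ to lie inside $B_{j-1}$ or $B_j$.

Given an embedding with holes of $R$, with body $X$, a *tunnel* is a chain whose boxes are subsets of $X$ or holes, such that the corresponding balls in $R$ meet only along junctions. A finite tunnel is thus a ball in $R$.

A *polygonal path* in $X$ consists of segments parallel to the axes and misses the 1-skeleton. It stays in $\operatorname{int}X$ except where it touches the boundary of a hole.

**Lemma 2B.1.** *Let $C_1\subset X$ be a box whose terminal face $q$ in direction 1 lies inside a 3-cell. Let $\gamma$ be a polygonal path with $k$ segments which starts on $q$, otherwise misses $C_1$, and touches $l$ holes. Then $C_1$ begins a tunnel with $O(k+l)$ boxes which includes these holes. Its other boxes lie arbitrarily close to $q$, to $\gamma$, or to the boundaries of the holes.*

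*Proof.* Take for $B_1$ a thin plate slightly wider than $q$. Off the 1-skeleton, $X$ is locally a box, so orientations $\pm e_i$ of the three directions can be carried along $\gamma$. Approximate $\gamma$ by a path which starts on the terminal face of $B_1$ in direction 2 and cyclically follows the pattern
$$+e_2,\ -e_1,\ +e_3,\ -e_2,\ +e_1,\ -e_3 .$$
One period, with five of its segments very short, suffices for each segment of $\gamma$.

Any two non-consecutive segments share a constant direction whose coordinate changes between them. Hence generic lengths make the path simple. Thicken its negative segments to thin boxes $B_j$, and its positive segments to thinner boxes $C_j$.

Near a hole we move in a collar of its boundary, where a bounded number of segments joins any two points. Let a segment $+e_j$ end on the face towards which it points. Orient the $j$th side of the hole oppositely to the path, and the other two sides as the path does. The hole then serves as $B_j$. Resume from its terminal face in direction $j+1$, at a point complying with (ii). ∎

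The same general position argument makes several tunnels disjoint. It can be applied equivariantly in a covering.

## 3. Conduits

Section 3A builds a periodic manifold around a chain whose sides are as independent as possible. Section 3B finds such a manifold in a cover of any closed hyperbolic 3-manifold.

### 3A. *Blocks and conduits*

A *block* is a compact connected oriented rectilinear 3-manifold $H\subset A=A_1\times A_2\times A_3$ with connected boundary, together with a box $D\subset H$. We require that the eight corners of $D$ lie in $\partial H$, and that $p_i(\partial H)$ miss the interior of the $i$th side of $D$.

Fix a block. Arrange copies of it in a two-sided sequence, one for each box and each junction of a chain:
$$\dots,\ H(B_{j-1}),\ H(q),\ H(C_j),\ H(q'),\ H(B_j),\ \dots$$
In every copy identify $D$ with $[0,1]^3$, and make the following choices inside $\operatorname{int}D$.

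- In $H(B_j)$, choose a box $B_j$ with two squares on its faces, placed as in (i) and (ii).
- In $H(C_j)$, choose a box $C_j$. Its two ends in direction $j$ are its squares.
- In each of the two junction blocks next to $H(C_j)$, choose one square normal to direction $j$.

Let $H',H''$ be consecutive blocks, with squares $q',q''$ belonging to the same junction, normal to direction $j$. Choose corners $w'\in D'$ and $w''\in D''$ with $w'_j=1$ and $w''_j=0$. Their other coordinates are to be $0$ if $H''$ is the junction block, and $1$ if $H'$ is.

Identify the box spanned by $q'$ and $w'$ with the box spanned by $q''$ and $w''$, by gluing the graphs along corresponding sides. Do this so that $q'=q''$ and $w'=w''$. Call the common box a *neck*.

The two necks of a box block are disjoint; for $H(B_j)$ this uses (ii). The two necks of a junction block meet in its square.

Let $\widetilde Q_i$ be the resulting infinite graphs. Each block meets the union of its predecessors exactly in a neck. Let $\widetilde G$ be the union of the 3-cells which lie in exactly one block, with a small open cubical neighbourhood of each point $w'=w''$ removed. With its corner removed, a neck is a ball meeting the boundary of either block in a disc. Hence $\widetilde G$ is a boundary connected sum of the blocks.

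Reflecting the parametrization of $D$ where necessary, we make the orientations of the blocks compatible. The construction can then be made periodic. Let $\theta$ be a sufficiently long period, so that $\theta B_j=B_{j+p}$ for some $p$ divisible by 3. Put
$$G=\widetilde G/\theta,\qquad Q_i=\widetilde Q_i/\theta,\qquad Q^*=(\widetilde Q_1\times\widetilde Q_2\times\widetilde Q_3)/\theta .$$
We call $G\subset Q^*$ a *conduit*. Let $\widetilde\tau_i\subset\widetilde Q_i$ be the union of the $i$th sides of all the $B_j$ and $C_j$.

**Lemma 3A.1.**

(a) *The conduit $G$ projects injectively to $Q_1\times Q_2\times Q_3$. The boxes $B_j,C_j$ form a tunnel in $\widetilde G$, and $p_i(\partial\widetilde G)$ misses $\widetilde\tau_i$.*

(b) *Let $N=C_{u+1}\cup\dots\cup B_m$, and let $q$ be the initial face of $C_{u+1}$. Then $p_i(N)$ meets the sides of the earlier boxes only in $p_i(q)$. For any chain $C'_{u+1},\dots,B'_m$ there are maps $\varphi_i$ on $p_i(N)$ taking sides homeomorphically to corresponding sides. If $C'_{u+1}$ has the same initial face $q$, with the same orientations of its sides, we can take $\varphi_i$ to be the identity on $p_i(q)$.*

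(c) *Call a point of $\widetilde Q_i$* free *if it lies in no side of the boxes up to $B_m$. Every point of $\widetilde G$ outside these boxes has a free coordinate. Fix a free $a\in\widetilde Q_i$ and a direction $k$. Then all non-free values of $x_k$, for $x\in\widetilde G$ with $x_i=a$, lie in a single side of one of these boxes.*

*Proof.* The two necks of $H(q)$ lead to opposite corners. Therefore:

$(*)$ *A point of $\widetilde Q_i$ common to blocks on opposite sides of $H(q)$ lies in $p_i(q)$.*

It follows that sides of different boxes are identified only through junctions. The set $\widetilde\tau_i$ meets the graph of a box block in the side of that box. It meets the graph of a junction block in a part of the side of the adjacent $B_j$, and in the normal direction this part is a point. All these sets are interior to the sides of $D$. Moreover, blocks on opposite sides of $H(C_j)$ have disjoint graphs in direction $j$. This proves (a).

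For (b), choose orientation-preserving homeomorphisms on the sides of the $C_j$. Conditions (i) and (ii) allow us to extend them to the sides of the $B_j$.

A point of $\widetilde G$ with every coordinate in the corresponding $\widetilde\tau_i$ belongs to the tunnel. If it lies beyond $B_m$, its coordinate in direction $m+1$ is free. This gives the first assertion of (c).

If $a$ occurs only in blocks after $H(B_m)$, then by $(*)$ we can use the sides of $B_m$. Otherwise $a\notin\widetilde\tau_i$, so $a$ occurs in at most one box block and its two junction blocks.

If that block is $H(B_j)$, use the sides of $B_j$. Do the same if $a$ occurs only in a junction block next to $H(B_j)$. If it is $H(C_j)$, its two necks lead to opposite corners, so $a$ occurs in at most one junction block. Use the side of $C_j$ when $k\equiv j$. For the other directions use the side of the box $B_{j-1}$ or $B_j$ next to that junction. ∎

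A closed orientable 3-manifold $M$ *admits a conduit* if it contains a conduit $G$ and four disjoint knots $\lambda_0,\dots,\lambda_3$ outside $G$, and there is a map
$$M\to Q^*\vee S_0\vee S_1\vee S_2\vee S_3$$
which is the inclusion on $G$ and takes each $\lambda_j$ homeomorphically onto the circle $S_j$.

### 3B. *Conduits in hyperbolic manifolds*

**Theorem 3B.1.** *Every closed hyperbolic 3-manifold $M$ has a finite cover which admits a conduit.*

By [Ag], after passing to a cover we may assume that $M$ is oriented and that $\Gamma=\pi_1M$ is the fundamental group of a compact special cube complex. We use the following known facts.

1. Every convex cocompact subgroup of $\Gamma$ is separable and is a retract of a subgroup of finite index [HW].
2. Every finitely generated subgroup of $\Gamma$ is convex cocompact or a virtual fibre group. This follows from tameness and the covering theorem; see [AFW].
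3. $\Gamma$ contains a closed orientable quasi-Fuchsian surface group [KM].
4. Every closed oriented 3-manifold is the target of a degree one map from a finite cover of $M$ [LS, Theorem 1.1].
5. A degree one map of closed oriented 3-manifolds is homotopic to one which is a homeomorphism over a given Heegaard handlebody (Haken–Waldhausen [Wa]).

For a convex cocompact subgroup $\Lambda<\Gamma$ of infinite index, let $W_\Lambda$ be $\mathbb H^3/\Lambda$ together with its conformal boundary.

Let $L$ be a compact oriented 3-manifold, possibly disconnected, with a map $\varphi$ to a connected aspherical complex. Call $L$ *realizable* if it has an orientation-preserving embedding in the interior of some $W_\Lambda$ such that $\varphi$ extends over $W_\Lambda$ and every component of $W_\Lambda\setminus L$ meets $\partial W_\Lambda$. The last condition is automatic if $\partial L$ is connected.

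**Lemma 3B.2.** *For a fixed target, realizability is preserved by disjoint unions, and by attaching orientable 1-handles with any extension of $\varphi$. A realizable $L$ embeds in a finite cover of $M$ over which $\varphi$ extends.*

*Proof.* Take small round discs $\Delta,\Delta'$ in the domains of discontinuity of $\Lambda,\Lambda'$. Pairs of fixed points of elements of $\Gamma$ are dense, so some $g\in\Gamma$ maps the exterior of $\Delta'$ into $\Delta$.

Apply the Klein–Maskit combination theorems [Ma] to $\langle\Lambda,g\Lambda'g^{-1}\rangle$, or to $\langle\Lambda,g\rangle$ when $\Lambda'=\Lambda$. They show that the class of manifolds $W_\Lambda$ is closed under boundary connected sums and under attaching 1-handles to prescribed boundary components.

This settles disjoint unions. To attach a handle to $L$, lead it from its feet to $\partial W_\Lambda$ and over a new handle of $W_\Lambda$. The map on the new handle can be chosen to give the prescribed homotopy class.

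By fact 1 and Scott's criterion [Sc], $L$ embeds in a finite cover $M'$ whose group retracts onto $\Lambda$. The retraction is induced by a map $M'\to W_\Lambda$ which is homotopic on $L$ to the inclusion. Hence $\varphi$ extends over $M'$. ∎

**Lemma 3B.3.** *Some block $H$, with its inclusion in $A$, is realizable.*

*Proof.* Divide the $i$th circle of $\mathbb T^3$ into arcs $J_i$ and $K_i$. Let $E_i$ be a square interior to the product of the two arcs $K_j$, $j\ne i$. Remove $K_1\times K_2\times K_3$ and the three boxes $J_i\times E_i$ from $\mathbb T^3$. The closure $Z$ of what remains is a regular neighbourhood of a wedge of three circles.

By facts 4 and 5, there are a finite cover $M_1$ and a degree one map
$$\pi:M_1\to\mathbb T^3\,\#\,(\mathbb S^1\times\mathbb S^2)\,\#\,(\mathbb S^1\times\mathbb S^2)$$
which is a homeomorphism over $Z$. Here the sums are taken inside $K_1\times K_2\times K_3$. By transversality, we may assume that the component of $\pi^{-1}(J_i\times E_i)$ meeting $\pi^{-1}(Z)$ is $J_i\times\Sigma_i$, for a surface $\Sigma_i$ with one boundary circle. Put
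$$L_0=\pi^{-1}(Z)\cup\bigcup_iJ_i\times\Sigma_i .$$

The image $\Lambda$ of $\pi_1L_0$ is killed by an epimorphism from $\pi_1M_1$ to a free group of rank two. So $\Lambda$ has infinite index and is not a virtual fibre group. By fact 2 it is convex cocompact. Lifting $L_0$ to $W_\Lambda$ shows that $L_0$, with its map to $\mathbb T^3$, is realizable.

Let $F$ be the surface from fact 3. Then $F\times I$, with any map, is realizable. Also, $F$ has a rectilinear embedding in a product of two graphs [Ku], [KKS1, Lemma 6C.1].

Apply Theorem 2A.1 to $\Sigma_i\to E_i$. For each hole take a fresh copy of the embedded $F$, and glue the graphs so that a square of $F$ is identified with the hole. Add to the body the complement in $F$ of the interior of that square. We obtain an embedded surface $\Sigma'_i=\Sigma_i\#F\#\cdots\#F$ with boundary $\partial E_i$ and new interior. Using separate new edges for the three values of $i$, we get a block
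$$H=Z\cup\bigcup_iJ_i\times\Sigma'_i,\qquad D=J_1\times J_2\times J_3 .$$

Attach 2-handles to $H$ along the boundaries of the former holes, on one end of each $J_i\times\Sigma'_i$. The result $L$ is a boundary connected sum of $L_0$ and copies of $F\times I$. The attaching circles bound squares in $A$, so $H\to A$ extends over $L$.

On $L_0$ this extension is homotopic to $\pi$, since each $J_i\times\Sigma_i$ is sent into a product of trees. By Lemma 3B.2, $L$ is realizable. So is $H\subset L$, because $\partial H$ is connected. ∎

**Proof of Theorem 3B.1.** Build a conduit $G$ from the block of Lemma 3B.3. It is obtained from disjoint blocks by attaching orientable 1-handles. On each block, the map to $Q^*$ factors up to homotopy through the inclusion $H\subset A$.

Balls are realizable, with $\Lambda$ trivial. By Lemma 3B.2, the disjoint union of $G$ and four solid tori, mapped to $Q^*\vee S_0\vee\dots\vee S_3$, is realizable. The last assertion of that lemma completes the proof. ∎

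## 4. From a conduit to an embedding

Throughout this chapter $M$ admits a conduit $G$. In Section 4A we embed a manifold which differs from $M$ by a row of 3-tori glued along solid tori. In Section 4B we undo this change in a cover, at the price of few holes. Section 4C closes those holes.

### 4A. *Replacing the holes by a row of tori*

Let $U_i\subset Q_i$ be a regular neighbourhood of the image of $\widetilde\tau_i$ which misses $p_i(\partial G)$. Attach to $Q_i$ a duplicate of $U_i$ along its frontier, and a circle $\beta_i$ at a point outside $U_i$.

We write $P_i$ for this graph and its later enlargements, and $P'_i$ for $P_i$ without the interior of the original $U_i$. Thus $P'_i$ contains a second copy of $Q_i$. *Everything outside $G$ will be mapped into $P'=\prod P_i'$.*

Take the map in the definition of admitting a conduit. Project $Q^*$ to $\prod Q_i$, send $S_i$ to $\beta_i$ for $i=1,2,3$, and collapse $S_0$. Outside $G$, use the duplicates of the $U_i$. This gives $f:M\to P$.

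In the preimage of a regular point of $S_0$, let $S$ be the component meeting $\lambda_0$. It is a closed surface which crosses $\lambda_0$ once and misses $G,\lambda_1,\lambda_2,\lambda_3$. The map $f$ is constant on $S\cup\lambda_0$. Since $S$ does not separate and $\partial G$ is connected, $M\setminus(G\cup S)$ is connected.

Deform $f$ so that it embeds a neighbourhood of $\lambda_2$ as the solid torus
$$B'_0=I_1\times\beta_2\times I_3,$$
where $I_1,I_3$ are arcs in new pendant edges. Apply Theorem 2A.1 in $P'$ to $M\setminus\operatorname{int}(G\cup B'_0)$.

By Lemma 2B.1 there is a tunnel $C'_1,B'_1,\dots$ outside $G$ which starts on a face of $B'_0$ and includes all the holes. We treat $B'_0$ as its zeroth box, with axis 2. Their union $N\subset M$ is a solid torus.

For each box $E$ of this chain, close its sides to circles by new arcs. The side $\beta_2$ is a circle already. Let $T(E)$ be the product of the three circles.

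Consider a junction $q$ between a box $B=B'_j$ and a box $C$. Let $d$ be its normal direction, $a$ the axis of $B$, and $b$ the remaining direction. In direction $d$, the new arcs of $T(B)$ and $T(C)$ both start at the point $p_d(q)$. Take short initial segments $\varepsilon,\varepsilon'$ of them, and close $\varepsilon\cup\varepsilon'$ to a circle by another new arc.

Let $T(q)$ be the product of this circle, the $b$-circle of $T(B)$, and the $a$-circle of $T(C)$. Writing the factors in the order $d,b,a$, we have
$$T(B)\cap T(q)=\varepsilon\times(b\text{-circle})\times p_a(q),$$
$$T(q)\cap T(C)=\varepsilon'\times p_b(q)\times(a\text{-circle}).$$
These solid tori meet in $q$.

List all the 3-tori in the order of the chain as $T_1=T(B'_0),T_2,\dots,T_k$. Put $T_0=M$, $V_1=B'_0$, and $V_j=T_{j-1}\cap T_j$ for $j\ge2$.

Form an abstract closed manifold $Y$ from $T_1,\dots,T_k$ by successively removing the two copies of $\operatorname{int}V_j$, $j\ge2$, and gluing. Consecutive boxes become adjacent along their junctions, so $Y$ contains a copy of $N$. Put
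$$X_1=(M\setminus\operatorname{int}N)\cup_{\partial N}(Y\setminus\operatorname{int}N).$$

Mark a short edge in each circle of the tori. Choose it in the new arc, away from the segments $\varepsilon,\varepsilon'$; in $\beta_2$, choose it away from the side of $C'_1$. The part of $T_j$ over one of its marked edges is a *slab*.

**Lemma 4A.1.** *The natural map $X_1\to P$ is an embedding. By a homeomorphism which is the identity on the slabs, $X_1$ is obtained from $T_0,\dots,T_k$ by removing disjoint copies of the solid tori $V_j$ and gluing consecutive terms along $\partial V_j$.*

*Proof.* Every point of $Y\setminus N$ has a coordinate interior to a new arc. Its image therefore misses that of $M\setminus\operatorname{int}N$.

Two tori which share a point of a new arc are either consecutive or are the two junction tori of one box. Consecutive tori meet only in $V_j$. The two junction tori of $B'_j$ have disjoint circles in the direction of its axis, by (ii). Those of $C'_j$ have disjoint circles in direction $j$. This proves injectivity.

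For the second assertion, shrink $N$ to $B'_0$ simultaneously in $M$ and in $Y$. Then push apart those solid tori $V_j$ which touch along a disc. Both operations take place away from the slabs. ∎

We use this description of $X_1$ from now on. In particular, $S$ lies in $X_1$ and is null-homotopic in $P'$.

### 4B. *Covers with few holes*

**Proposition 4B.1.** *There is an integer $c>0$ with the following property. For every large $n$, an infinite cyclic cover $\widetilde M$ of a finite cover of $M$ has an embedding with holes, with body $\widetilde X\subset\widetilde P_1\times\widetilde P_2\times\widetilde P_3$. It is equivariant for free cocompact actions of the deck generator $\theta$ on the graphs. The graphs have height functions $h$ with $h\theta=h+1$, and:*

(1) *$\widetilde P_i$ contains disjoint invariant copies $\widetilde Q_{i,a}$ of $\widetilde Q_i$, $a\in\mathbb Z/n$, on which $h$ is a fixed function. The body contains the corresponding copies $\widetilde G_r$ of $\widetilde G$, $r\in(\mathbb Z/n)^3$. Every point of $\widetilde X$ with a coordinate in a copy of $\widetilde\tau_i$ lies in some $\widetilde G_r$.*

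(2) *The heights of the three coordinates of a point of $\widetilde X$ differ by at most $c$.*

(3) *For each $r$ there is a polygonal path with $O(n^{5/2})$ segments which starts in the box $B_0$ of $\widetilde G_r$, misses the other $\widetilde G_{r'}$, and touches one hole from each $\theta$-orbit. All coordinates of the path and of these holes have heights in $(-c,c)$.*

*Proof.* **The covers.** Choose $\xi_i\in H^1(P_i)$ which vanishes on $Q_i$ together with the duplicate of $U_i$, and equals 1 on $\beta_i$ and on every $i$-circle of the tori.

Choose $\zeta_i\in H^1(P_i)$ which vanishes on all these circles. On $Q_i$ together with the duplicate, let it be induced from the covering $\widetilde Q_i\to Q_i$. Both choices are possible because each circle has an arc of its own.

The three classes $p_i^*\zeta_i$ agree on $M$, since they agree on $Q^*$, and they vanish on the tori. So they give one class $\zeta$ on $X_1$. Write $\xi=(p_1^*\xi_1,p_2^*\xi_2,p_3^*\xi_3)$.

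Pass to the $n$-fold cyclic covers of the graphs given by the $\xi_i$. The preimage $X_1^n$ of $X_1$ is an embedded $(\mathbb Z/n)^3$-cover. It is assembled from a cover $M_n$ of $M$ and one 3-torus $T_j^n$ over each $T_j$. The knots $\lambda_1,\lambda_2,\lambda_3$ show that $M_n$ is connected. Each $V_j$ is covered by only $n^2$ solid tori.

**Cutting the tori.** The complement of the open slabs in $Y$ is a connected sum of boxes, so it lifts. Index its lifts by $r\in(\mathbb Z/n)^3$. In each lifted $i$-circle, call the marked edge between the levels $r_i=n-1$ and $r_i=0$ the *cut edge*.

For each $j$ separately, replace the three cut edges of $T_j^n$ by pairs of new pendant edges. This turns $T_j^n$ into a box $D_j$. Accordingly, make three changes to $X_1^n$:

- remove the slabs of the tori over the cut edges;
- add all points of the $D_j$ with a coordinate in these pendant edges;
- restore the parts of the lifts of $V_1$ over its cut edge.

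The added points are new, or were absent because they lay inside some $V_j$. So the result $X_2$ is an embedded manifold, with holes $D_1,\dots,D_k$. Topologically it is obtained from $M_n,D_1,\dots,D_k$ by joining consecutive terms along $n^2$ spheres, one for each lift of $V_j$.

**Cancelling the extra spheres.** Fix $j$ and one of the two directions $e$ transverse to the core of $V_j$. Take two loops in $X_1$, based at a point of $\partial V_j$ outside the slabs, one in the piece $T_{j-1}$ and one in the piece $T_j$.

In a torus, the loop is to cross the slab of direction $e$ once, positively, and no other slab. In $M$, it is to miss $G\cup S$ and have $(\xi,\zeta)=(e,0)$, where $e$ is read as a basis vector.

Follow the first loop by the reverse of the second. Join the result to $\lambda_0$ by a band through $T_{j-1},\dots,T_0$ which misses the slabs, $G$ and $S$. In general position this gives $2k$ disjoint knots $\ell$. A knot of level $j$ crosses $S$ once, crosses $\partial V_j$ twice, and misses $\partial V_{j'}$ for $j'>j$. Both $\xi$ and $\zeta$ vanish on $S\cup\ell$.

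The spheres of level $j$ form a grid $\{0,\dots,n-1\}^2$. Choose a spanning tree in each grid. For every edge of the tree, there are $n$ lifts of the appropriate $\ell$ which miss the cut slabs and cross the two corresponding spheres. They meet $n$ different lifts of $S$.

Each lift of $S$ meets only $2k$ lifted knots. So for $n\ge2k$, Hall's marriage theorem selects one knot for each tree edge, with different selected knots meeting different lifts of $S$.

Perform an integral surgery on every selected knot. If a knot crosses a sphere once, such a surgery has the same effect as cutting along the sphere and capping off. Indeed, both operations replace a regular neighbourhood of their union, a punctured $\mathbb S^1\times\mathbb S^2$, by a ball.

Apply this for $j=k,k-1,\dots,1$, removing the leaves of each tree in turn. The sphere at the current leaf is crossed just once by the remaining knots. At the end one sphere of each level remains. The surgered manifold is therefore $M_n\#D_1\#\cdots\#D_k$, that is, $M_n$ with $k$ open balls removed.

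**Embedding the surgeries.** For each of the $2k$ knots $\ell$, let $R\subset X_1\setminus G$ be a small connected rectilinear manifold neighbourhood of $S\cup\ell$. Let $R'$ be the result of surgery on $\ell$ in $R$.

The boundary of a regular neighbourhood of $S\cup\ell$ consists of two copies of $S$ joined by a tube. It is connected and null-homotopic in $P'$, so the map extends null-homotopically over the surgered neighbourhood. We obtain a map $R'\to P'$ which is the inclusion on $\partial R$. In our covers, each lift of $R$ determines a lift of $R'$ with the same boundary.

Apply Theorem 2A.1 to these $2k$ maps, once and for all. For each selected knot, replace the corresponding lift of $R$ by the lifted body for $R'$, using a separate copy of the attached trees. If the $R$ are small enough, these lifts are disjoint and miss the cut slabs.

We obtain an embedding with holes of $M_n$. All the modifications lift to the infinite cyclic covers given by the $\zeta_i$, and this defines $\widetilde M$ and $\widetilde X$.

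**The three conditions.** Choose the height functions before passing to the $n$-fold covers, and extend them as constants on attached trees. Condition (1) holds by construction. Condition (2) holds uniformly because $\widetilde X$ is made of lifts of finitely many fixed compact pieces.

For (3), fix three polygonal loops in $X_1\setminus G$ with a common base point and with $(\xi,\zeta)=(e_i,0)$. Add paths from the base point to $S$, to the box $B_0$ of the conduit, and to the slabs. Choose all of them to miss the knots $\ell$, the slabs and $S$, except at their ends. We may assume that the neighbourhoods $R$ were chosen afterwards.

The loops lift to an $n\times n\times n$ grid of bounded height. Each orbit of holes is reached from one of $O(n^2)$ vertices of this grid by an excursion of bounded length, and each vertex needs boundedly many excursions.

To visit these vertices, follow a family of parallel grid lines spaced about $\sqrt n$ apart, making a detour of length $O(\sqrt n)$ to each vertex. The total length is $O(n^{5/2})$. Finally, the sides of the $D_j$ have bounded height because $\zeta_i$ vanishes on the circles of the tori. ∎

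### 4C. *The Main Theorem*

**Theorem 4C.1.** *A closed orientable 3-manifold which admits a conduit has a finite cover which embeds in a product of three graphs.*

*Proof.* Use Proposition 4B.1. Enlarge $c$ so that the coordinates of all blocks from $H(B_0)$ onwards have height at least $-c$, and those of all boxes up to $B_0$ have height at most $c$. Take $n$ large. For $s\in\mathbb Z$ put
$$r(s)=\bigl(s,\ s+\lfloor s/n\rfloor,\ s+\lfloor s/n^2\rfloor\bigr)\in(\mathbb Z/n)^3 .$$
Then $r(s)=r(s')$ exactly when $s\equiv s'\pmod{n^3}$. If $0<|s-s'|<n/2$, the two triples differ in every coordinate.

**The tunnels.** Fix $s$ and work in $\widetilde G_{r(s)}$. Let $B_u=\theta^{s+4c}B_0$, and let $q_s$ be its junction with $C_{u+1}$. By Lemma 2B.1 there is a tunnel
$$N'_s=C'_{u+1}\cup\dots\cup B'_m$$
with the following course. Its first box has initial face $q_s$ but lies inside $B_u$. It runs backwards inside the chain of the conduit to $\theta^sB_0$. It then follows the $\theta^s$-translate of the path in (3), and includes the holes touched by that path.

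The paths in (3) differ only in how they reach the grid, so we may use the same representative holes for every $r$. Then each hole belongs to exactly one $N'_s$. We have $m-u=O(n^{5/2})$.

Let $N_s=C_{u+1}\cup\dots\cup B_m$ be the forward part of the conduit's chain with the same indices. Since $n^{5/2}=o(n^3)$, we can choose the balls $N_s\cup N'_s\subset\widetilde M$ to be disjoint, and periodic under $\theta^{n^3}$.

Lemma 3A.1(b) gives a coordinatewise map $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ from $N_s$ to $N'_s$ which fixes $q_s$. Remove the interior of $N_s\cup N'_s$ from $\widetilde M$. The circle $\partial q_s$ divides the resulting boundary sphere into two discs; identify them by $\varphi$.

This operation flattens a ball to a disc, so it does not change the manifold. Performing it for all $s$ gives a manifold $\widetilde M'$, equivariantly homeomorphic to $\widetilde M$. It is a quotient of a subset of the body $\widetilde X$. We shall embed it.

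**The change of coordinates.** Extend $\varphi_i$ from $p_i(N_s)$ to $\widetilde Q_{i,r_i(s)}$ by the identity. Let $\chi_s$ apply these three maps on $\widetilde G_{r(s)}$, and be the identity on the rest of $\widetilde X$. The map $\chi_s$ is discontinuous; we repair this at the end.

Different $\chi_s$ have disjoint supports, and all of them fix the tunnels $N'_{s'}$. Call a point $x\in\widetilde G_{r(s)}\setminus N_s$ *moved* if $\chi_s(x)\ne x$. We use "free" as in Lemma 3A.1(c), with the present $m$. Two facts follow from the construction.

- A moved point lies in a block after $H(B_u)$. Its coordinates have height at least $s+3c$, and at least one of them is free.
- A value of $\varphi_i$ either lies in a side of a box between $\theta^sB_0$ and $B_u$, or is *low*, meaning that its height is in $[s-c,s+c]$.

We make three claims.

**(I)** *If $x$ is moved, $y\in\widetilde G_{r(s)}$ and $\chi_s(x)=\chi_s(y)$, then $x=y$.*

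A free coordinate of $x$ is not a value of $\varphi_i$, so $y$ has the same coordinate. By (2), the coordinates of $y$ then have height at least $s+2c$. So the free coordinates of $y$ are likewise shared by $x$.

In each remaining direction $k$, Lemma 3A.1(c) puts $x_k$ and $y_k$ in a single side of a box up to $B_m$. The extended $\varphi_k$ is injective on that side. Hence $x=y$.

**(II)** *If $x$ is moved, then $\chi_s(x)$ is not a point of $\widetilde X$ fixed by $\chi_s$.*

Suppose that $y=\chi_s(x)$ is such a point. It retains a free coordinate of $x$, so by (2) it has no low coordinate. Its changed coordinates therefore lie in the copies of $\widetilde\tau_i$, and all its coordinates lie in the graphs $\widetilde Q_{i,r_i(s)}$. By (1), $y\in\widetilde G_{r(s)}$. Now (I) gives $x=y$, a contradiction.

**(III)** *If $x$ is moved by $\chi_s$ and $x'$ by $\chi_{s'}$, where $s>s'$, then $\chi_s(x)\ne\chi_{s'}(x')$.*

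The least height of a coordinate of $\chi_s(x)$ lies in $[s-c,s+5c]$, and similarly for $s'$. Equality would thus force $s-s'\le6c<n/2$.

A free coordinate $x_k$ of $x$ lies in $\widetilde Q_{k,r_k(s)}$ and has height greater than $s'+c$. The $k$th coordinate of $\chi_{s'}(x')$ either has height at most $s'+c$ or lies in $\widetilde Q_{k,r_k(s')}$. Since $r_k(s)\ne r_k(s')$, the two coordinates differ.

The map $\chi_s$ takes $\partial N_s$ homeomorphically onto $\partial N'_s$, which consists of fixed points. By (I)–(III), the maps $\chi_s$ together therefore induce an injection on $\widetilde M'$.

**Continuity.** The extended $\varphi_i$ can be discontinuous only at vertices $v$ of $p_i(N_s)\setminus p_i(q_s)$ where an edge leaves $p_i(N_s)$. For each such edge choose a short initial segment $[v,v']$ missing $p_i(\partial\widetilde G)$. Attach a new arc from $\varphi_i(v)$ to $v'$, and map $[v,v']$ onto it.

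Use these corrected maps on $\widetilde G_{r(s)}$. They are the identity near its boundary, so they define a continuous map of $\widetilde M'$ to the product of the enlarged graphs. Sending the interior of each new arc back to $(v,v')$ recovers the preceding injection. Hence the continuous map is injective too.

It is equivariant under $\theta^{n^3}$. By cocompactness, the heights of the coordinates of its points differ by a bounded amount. For a sufficiently large multiple $L$ of $n^3$, it therefore induces an injection of the closed manifold $\widetilde M'/\theta^L$ into the product of the three finite quotient graphs. This manifold is a finite cover of $M$. ∎

## 5. Ordinary covers of 3-manifolds

We now deduce the results stated in the introduction.

### 5A. *Geometric manifolds and their connected sums*

**Theorem 5A.1.** *Let $M$ be a closed orientable 3-manifold with a prime summand modelled on $\mathbb H^3$, $\mathbb H^2\times\mathbb R$ or $\mathbb E^3$. Then a finite cover of $M$ embeds in a product of three graphs.*

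*Proof.* Write $M=M_1\#M_2$, where $M_1$ is the given summand. A finite cover $M'_1$ of $M_1$ gives a cover $M'_1\#M_2\#\cdots\#M_2$ of $M$. If $M'_1$ admits a conduit, so does this connected sum. Hence Theorems 3B.1 and 4C.1 settle the hyperbolic case.

In the other two cases, $M_1$ is covered by $F\times\mathbb S^1$, with $F$ orientable of positive genus. If $M_2=\mathbb S^3$, we are done by Kuperberg's theorem.

Otherwise $\pi_1M_2$ is non-trivial and residually finite; see [AFW]. Gluing together many non-trivial finite covers of the two punctured summands, we find covers of $M$ with arbitrarily many summands $F\times\mathbb S^1$ and $\mathbb S^1\times\mathbb S^2$.

Embed $F$ as a torus, with one square replaced by a punctured embedded surface if its genus exceeds one. As in Lemma 3B.3, the embedded manifold $F\times\mathbb S^1$ contains a block. Take the blocks of a conduit in different summands. Run its 1-handles and the four knots $\lambda_j$ over different summands $\mathbb S^1\times\mathbb S^2$, on which the map can be chosen freely. The cover thus admits a conduit, and Theorem 4C.1 applies. ∎

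Theorem 1.3 follows by passing first to an orientable cover.

**Theorem 5A.2.** *Conditions* (a), (b) *and* (c) *of Theorem 1.4 are equivalent.*

*Proof.* Theorem 1.2 gives (a)⇒(b), and Theorem 5A.1 gives (c)⇒(a).

Suppose that (c) fails. Every finite cover of $M$ is then a connected sum of manifolds modelled on $\mathbb S^3$, $\mathbb S^2\times\mathbb R$, Nil, Sol or $\widetilde{\mathrm{SL}}_2$. In the first four cases the first Betti number is at most 2. In the last case the Euler number is non-zero, so the rational first cohomology comes from the base of the Seifert fibration.

Thus triple cup products of rational classes of degree one vanish on every summand, and hence on the sum. So (b) fails. ∎

**Note.** Theorem 1.3 applies to each finite cover of a given hyperbolic manifold. By residual finiteness, every commensurability class of closed hyperbolic 3-manifolds therefore contains ordinary manifolds of arbitrarily large injectivity radius. None of them is a product of non-degenerate factors, which answers the second question in Problem 5D.3 of [KKS1] negatively even among aspherical manifolds.

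### Problems to Chapter 5

**Problem 5A.1.** Are conditions (a) and (b) of Theorem 1.4 equivalent for non-geometric prime 3-manifolds?

**Problem 5A.2.** Which closed hyperbolic $n$-manifolds, $n\ge4$, are virtually ordinary?
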